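\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Bounded realizations of Kohn-Nirenberg type domains]
{Bounded realizations and invariant metrics of\\
Kohn-Nirenberg type domains in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a weighted homogeneous plurisubharmonic polynomial on $\CC^n$.
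We prove, for every $n$, that the domain $\{\re w+P(z)<0\}$ is
biholomorphic to a bounded domain if and only if it contains no entire
curve. Its Bergman and Carath\'eodory metrics are then positive, and its
Bergman metric is complete. From recent results of Edigarian we deduce
that its Carath\'eodory metric is complete for $n\le2$ and can be
incomplete for $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Fix positive integers $q_1,\dots,q_n$ and a number $m>0$. For
$\lambda\in\CC$ and $z\in\CC^n$ put
$$
\lambda\cdot z=(\lambda^{q_1}z_1,\dots,\lambda^{q_n}z_n),\qquad
\sigma(z)=\Big(\sum_j|z_j|^{2/q_j}\Big)^{m/2}.
$$

\begin{definition}
The {\it model domain} of a continuous function $P\colon\CC^n\to\RR$ is
$$
\Omega_P=\{(z,w)\in\CC^n\times\CC\colon \re w+P(z)<0\}.
$$
We call $P$ {\it weighted homogeneous} if $P(t\cdot z)=t^mP(z)$ for
$t>0$. Such a $P$ is {\it nondegenerate} if there is no $z\ne0$ for which
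$\lambda\mapsto P(\lambda\cdot z)$ is harmonic.
\end{definition}

Our main result is

\begin{theorem}\label{main}
For a weighted homogeneous plurisubharmonic polynomial $P$ on $\CC^n$,
$n\ge1$, the following are equivalent:
\begin{itemize}
\item[(i)] $P$ is nondegenerate;
\item[(ii)] $\Omega_P$ is biholomorphic to a bounded domain in $\CC^{n+1}$;
\item[(iii)] the Carath\'eodory metric of $\Omega_P$ is positive;
\item[(iv)] every holomorphic map $\CC\to\Omega_P$ is constant.
\end{itemize}
When they hold, the Bergman metric of $\Omega_P$ is positive and complete.
\end{theorem}

Here a metric is {\it positive} if it vanishes on no nonzero vector, and
{\it completeness} refers to its integrated distance. A biholomorphism as
in (ii) is a {\it bounded realization}.

The Kohn-Nirenberg domains, named after the example in \cite{KN}, are the
models with $n=1$ for which $P$ is a homogeneous polynomial of degree at
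least $4$, strictly subharmonic off the origin. They need not have a
holomorphic support function at the origin, so there is no evident Cayley
transform. Ahn, Gaussier and Kim \cite{AGK1} proved that their Bergman and
Carath\'eodory metrics are positive and complete, and recorded the
existence of a bounded realization as an open question. In \cite{AGK2}
they studied a class of weighted homogeneous models in higher dimensions,
again noting that bounded realizations were not known. Theorem \ref{main}
covers all of these models.

What our construction uses is only a lower bound for $P$.

\begin{theorem}\label{general}
Let $H$ be a continuous, weighted homogeneous, plurisubharmonic function
on $\CC^n$. If $P$ is continuous and $P\ge H+c\,\sigma-C$ for some
constants $c,C>0$, then $\Omega_P$ is biholomorphic to a bounded domain.
If $P$ is also plurisubharmonic, then $\Omega_P$ is hyperconvex and its
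Bergman metric is complete.
\end{theorem}

Thus terms of lower weight may be added to a nondegenerate polynomial.
Bounded realizations also pass to subdomains, such as the nonhomogeneous
examples of Kohn-Nirenberg and Forn{\ae}ss considered in \cite{AGK1}.

The closest earlier result occurs in the work of Pu and Wang on the
squeezing function in $\CC^2$. It rests on the sector method of Bedford
and Forn{\ae}ss \cite{BF}.

\begin{theorem}[Pu-Wang {\cite[Proposition 3.1, Lemma 3.2]{PW}}]
Let $P$ be a homogeneous, subharmonic, nonharmonic polynomial of degree
$d$ on $\CC$. There is $h\in\cO(\Omega_P)$, with $\re h>0$ and $|h|^d$
comparable to $|z|^d+|w|$, such that $(z/(1+h),\,w/(1+h)^d)$ is injective
on $\Omega_P$.
\end{theorem}

This map is bounded, so the case $n=1$ of Theorem \ref{main} is contained
in \cite{PW}. Our main contribution is the bounded realization for all
$n\ge2$. Positivity alone can already be had by the method of
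\cite{AGK1,AGK2}.

For $n=1$ the sectors form a disc, and the Riemann mapping theorem
applies. For $n\ge2$ they form a Stein manifold $R$ swept out by a family
of discs, and Stein families of discs cannot in general be uniformized
simultaneously \cite{Gl}. We embed instead a neighborhood of a large
compact part of $R\times\{0\}\subset R\times\CC$ into $\CC^{n+1}$. The
fibers then have dimension two, which makes Anders\'en-Lempert theory
available. The polynomial convexity required by that theory is restored at
each step by Proposition \ref{hull}.

Completeness of the Carath\'eodory metric depends on the dimension.

\begin{theorem}\label{cara}
If $n\le2$, the Carath\'eodory metric of $\Omega_P$ is complete for every
nondegenerate weighted homogeneous plurisubharmonic polynomial $P$. If
$n\ge4$, it is incomplete for some homogeneous plurisubharmonic polynomial
$P$ which is positive off the origin.
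\end{theorem}

The case $n=1$, with Theorem \ref{main}, contains the main theorem of
\cite{AGK1}. The other cases rely on Edigarian's recent preprint
\cite{Ed}, which is used nowhere else in this paper. The second assertion
shows that the Carath\'eodory completeness stated in all dimensions in
\cite[Theorem 4.2]{AGK1} needs an extra hypothesis. We do not know the
answer for $n=3$.

\section{Basic observations on sectors and hulls}

We write $\Delta_r=\{|u|<r\}\subset\CC$, $\PP=\PP^{n-1}$, and $\widehat K$
for the polynomial hull of $K$. We use two standard facts about hulls
\cite{St}.
\begin{itemize}
\item {\it Semicontinuity}: an open set containing $\widehat K$ contains
the hull of some neighborhood of $K$.
\item {\it Rossi's local maximum principle}: a smooth strictly
plurisubharmonic function, defined near a point of
$\widehat K\setminus K$, cannot have a local maximum on $\widehat K$ at
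that point.
\end{itemize}

\subsection{Removing the weights}\label{reduce}
Let $G$ be the finite group which multiplies each coordinate $\xi_j$ of
$\CC^n$ by the $q_j$-th roots of unity. It acts trivially on any
additional variable. The quotient map is
$$
\varpi(\xi,w)=(\xi_1^{q_1},\dots,\xi_n^{q_n},w).
$$
In Theorem \ref{general}, the pull-back of $\sigma$ is $|\xi|^m$, and that
of $H$ is homogeneous of degree $m$. Convolve the latter over a small
neighborhood of the identity in $GL_n(\CC)$, add a small positive multiple
of $|\xi|^m$, and average over $G$. This changes it by at most
$c|\xi|^m/2$. The result $H_1$ is $G$-invariant, homogeneous of degree
$m$, and smooth and strictly plurisubharmonic off $0$. Put
$$
\rho=\re w+H_1(\xi),\qquad \Omega=\{\rho<0\},\qquad
\Omega_0=\{\rho+\tfrac c2|\xi|^m<-1\}.
$$
After a translation in $w$ we have $\varpi^{-1}(\Omega_P)\subset\Omega_0$.
An injective $G$-equivariant map induces an injective map of the
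quotients. It therefore suffices to find a bounded, injective,
$G$-equivariant holomorphic map $\Omega_0\to\CC^{n+1}$.

\subsection{The space of sectors}
Let $T_s(\xi,w)=(e^s\xi,e^{ms}w)$ for $s\in\CC$, and
$N(\xi,w)=|\xi|+|w|^{1/m}$. For $x\in\Omega$ put
$\rho_x(\theta)=\rho(T_{i\theta}x)$. The function
$\rho(T_sx)=e^{m\re s}\rho_x(\im s)$ is subharmonic in $s$, so
\begin{equation}\label{trig}
\rho_x''+m^2\rho_x\ge0 .
\end{equation}
Integration against $\sin m(\theta-\alpha)$ over $[\alpha,\alpha+\pi/m]$
gives $\rho_x(\alpha)+\rho_x(\alpha+\pi/m)\ge0$. Hence the component $I_x$
of $\{\rho_x<0\}$ containing $0$ has length at most $\pi/m$. By
\eqref{trig}, $\rho_x''>0$ on $I_x$.

The {\it sector} of $x$ is $[x]=\{T_sx\colon \im s\in I_x\}$. This
parametrization is injective, since otherwise $\rho_x$ would be periodic
and everywhere negative. The sectors partition $\Omega$. Let $R$ be the
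set of sectors, and let $o\in R$ be the sector $\{\xi=0,\ \re w<0\}$. The
idea of this construction is from \cite{BF}. For $n=1$ the parametrization
in (3) below is that of \cite{PW}.

\begin{proposition}\label{sectors}
$R$ is a Stein manifold of dimension $n$ on which $G$ acts, and
$x\mapsto[x]$ is a holomorphic submersion. Moreover:
\begin{enumerate}
\item There is a $G$-invariant $\tau\in\cO(\Omega)$ with
$\tau(T_sx)=\tau(x)+s$ for $\im s\in I_x$. In particular
$x\mapsto([x],\tau(x))$ is injective.
\item There is a $G$-equivariant holomorphic map $\zeta\colon R\to\CC^n$,
biholomorphic near $o$, with $\zeta^{-1}(0)=\{o\}$. We denote its
projectivization by $p\colon R\setminus\{o\}\to\PP$.
\item There is a $G$-invariant continuous exhaustion
$\psi\colon R\to[-\infty,\infty)$ with $\psi(o)=-\infty$, smooth and
strictly plurisubharmonic off $o$. Under a diffeomorphism
$R\setminus\{o\}\cong S^{2n-1}\times\RR$ one has $p(\xi,t)=\CC\xi$ and
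$\psi(\xi,t)=t$.
\item There is a $G$-invariant holomorphic vector field $V$ on $R$,
tangent to the fibers of $p$ and nonzero off $o$. Near $o$ it is
$\sum\zeta_j\partial/\partial\zeta_j$ times a nowhere zero function.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $x_k\to x$ and $T_{s_k}x_k\to x'$ in $\Omega$, with
$\im s_k\in I_{x_k}$. Since $N\circ T_s=e^{\re s}N$, the $s_k$ are
bounded. If $s$ is a limit point, then $x'=T_sx$, and $\rho_x\le0$ between
$0$ and $\im s$. By \eqref{trig}, $\rho_x$ is convex on this interval. It
is negative at both ends, so $\im s\in I_x$.

This shows that the equivalence relation is closed. The quotient map is
open, so $R$ is Hausdorff. If $x'=x$ we get $s=0$, so a small complex
hypersurface through $x$ transversal to the flow meets each sector at most
once. These transversals form a holomorphic atlas. Near $o$ we use the
chart $\xi\mapsto[(\xi,-1)]$.

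Each sector other than $o$ contains exactly one point $x=(\xi,w)$ with
$|\xi|=1$ and $\rho_x'(0)=0$. Since $\rho_x''(0)>0$, this point depends
smoothly on the sector. Define $t=\psi([x])$ by $\rho(x)=-e^{-t}$. Then
$$
w=-e^{-t}-H_1(\xi)+\frac im\,\frac d{d\theta}\Big|_{\theta=0}
H_1(e^{i\theta}\xi),
$$
and this formula gives the diffeomorphism in (3). For $t\ll0$ the same
sector contains $((-w)^{-1/m}\xi,-1)$, so it tends to $o$, uniformly in
$\xi$, as $t\to-\infty$. Thus the sets $\{\psi\le t\}$ are compact. By
construction,
\begin{equation}\label{min}
\psi([x])=\min_{[x]}\Lambda,\qquad \Lambda=m\log|\xi|-\log(-\rho).
\end{equation}
In particular $\psi\to-\infty$ at $o$.

The function $\Lambda$ is strictly plurisubharmonic where $\xi\ne0$. In
coordinates made of a point of a transversal and the time $s$, it is
independent of $\re s$ and has a nondegenerate minimum in $\im s$. The
Levi matrix of $\psi$ is therefore the Schur complement of
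$\Lambda_{s\bar s}$ in that of $\Lambda$, and it is positive definite.
(This is Kiselman's minimum principle \cite{Ki}.) Take a regularized
maximum of $\psi$ and a very negative constant, and add a small multiple
of a cut-off of $|\xi|^2$ in the chart at $o$. This is a strictly
plurisubharmonic exhaustion, so $R$ is Stein.

Each transversal defines, on the union of the sectors which it meets, a
holomorphic time function $\tau_i$ as in (1), vanishing on the
transversal. The differences $\tau_i-\tau_j$ form a Cousin I problem on
$R$. Solving it and averaging over $G$ gives $\tau$.

Finally, the map $e^{-\tau}\xi$ and the field
$e^{m\tau}\partial/\partial w$ are invariant under the flow. They descend
to $\zeta$ and $V$. Where $\xi\ne0$, the field $\partial/\partial w$ is
not tangent to the sectors. The assertions at $o$ follow because the chart
there is given by $(-w)^{-1/m}\xi$.
\end{proof}

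Let $\wt R$ be the blow-up of $R$ at $o$, with exceptional divisor
$E\cong\PP$. Then $p$ extends to a submersion $\wt R\to\PP$. Each fiber
$C_y$ is a simply connected Riemann surface which embeds in $R$ as a
closed curve through $o$. The set $C_y\cap\{\psi\le t\}$ is a smoothly
bounded closed disc. The field $V$ lifts to $\wt R$ and vanishes to first
order along $E$. We write $\wt D$ for the preimage in $\wt R$ of
$D\subset R$, and $X|_U$ for the part of a set $X$ which lies over
$U\subset\PP$.

\subsection{Moving a hypersurface to control its hull}
For totally real submanifolds, polynomial convexity after a small
perturbation was studied in \cite{FR,LW}. We need a statement of this kind
for complex hypersurfaces.

\begin{proposition}\label{hull}
Let $M$ be a Stein manifold of dimension $n$, let $K\subset M$ be compact,
and let $F\colon M\times\Delta_r\to W\subset\CC^{n+1}$ be biholomorphic.
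There is a holomorphic function $h$ near $K$, with $|h|<r/2$, such that
the polynomial hull of $\{F(x,h(x))\colon x\in K\}$ is contained in $W$.
\end{proposition}

\begin{proof}
Choose a strictly plurisubharmonic exhaustion $\phi$ of $M$ which is
negative on $K$, and put $K_t=\{\phi\le t\}$. Write
$F(\cdot,0)=(f,g_0)\colon M\to\CC^n\times\CC$. Let $\beta>0$ be so small
that $W$ contains the $2\beta$-neighborhood of $F(K_1\times\{0\})$.

By Bishop's theorem on special analytic polyhedra \cite{Bi}, there are
$h_1,\dots,h_n\in\cO(M)$ and an open set $\Pi$ with
$K_1\subset\Pi\Subset M$, such that $\max|h_j|<1$ on $K_1$ and
$\max|h_j|>1$ on $\partial\Pi$. Let $B\supset f(K_1)$ be an open ball
centered at $0$. For large $L$ the map $\nu=f+(h_1^L,\dots,h_n^L)$
satisfies
$$
|\nu-f|<\beta\ \text{ on }K_1,\qquad \nu(K_1)\subset B,\qquad
\nu(\partial\Pi)\cap\overline{2B}=\emptyset .
$$
Thus $\nu$ maps $\Pi_0=\Pi\cap\nu^{-1}(2B)$ properly to $2B$, with finite
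fibers since $M$ is Stein. From now on $\nu$ is restricted to $\Pi_0$.

For $a\in\overline B$ choose $t_a\in(0,1)\setminus\phi(\nu^{-1}(a))$. As
$K_{t_a}$ is $\cO(M)$-convex, there is $k_a\in\cO(M)$ with $|k_a|<1$ on
$K_{t_a}$ and $|k_a|>2$ on the finite set $\nu^{-1}(a)\setminus K_{t_a}$.
By properness, some closed ball $B_a\subset2B$ about $a$ satisfies
$$
\nu^{-1}(B_a)\subset\{\phi<t_a\}\cup\{|k_a|>2\}.
$$
Cover $\overline B$ by finitely many of these balls $B_1,\dots,B_l$, with
data $t_i,k_i$, {\it numbered so that} $t_1\ge\dots\ge t_l$.

We define $g_i=g_{i-1}+k_i^{L_i}$ inductively, with
$|k_i|^{L_i}<\beta/l$ on $K_{t_i}$, so that the hull $Z_i$ of
$(\nu,g_i)(K_0)$ satisfies
\begin{equation}\label{confine}
Z_i\cap\big((B_1\cup\dots\cup B_i)\times\CC\big)\subset W .
\end{equation}
Over $B_1\cup\dots\cup B_{i-1}$ this holds for large $L_i$ by
semicontinuity. By Remmert's theorem, $(\nu,g_i)(\Pi_0)$ is a closed
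analytic subset of the convex domain $2B\times\CC$, so it contains $Z_i$.
A point of $Z_i$ over $B_i$ is therefore $(\nu,g_i)(x)$ for some $x$ in
the compact set $\nu^{-1}(B_i)$. If $|k_i(x)|>2$, then
$|g_i(x)|\ge2^{L_i}-C$ with $C$ independent of $x$ and $L_i$. For large
$L_i$ this exceeds $\max_{K_0}|g_i|$, which is impossible on the hull.
Hence $x\in K_{t_i}$. Since $K_{t_i}\subset K_{t_j}$ for $j\le i$, we get
$|g_i(x)-g_0(x)|<\beta$, and the point lies in $W$. This proves
\eqref{confine}.

As $Z_l\subset\overline B\times\CC$, we conclude that $Z_l\subset W$.
Write $F^{-1}\circ(\nu,g_l)=(\iota_1,\iota_2)$ on $K_0$. For small $\beta$
this is close to $(\mathrm{id},0)$, so $\iota_1$ has an inverse near $K$
with values in $K_0$. Take $h=\iota_2\circ\iota_1^{-1}$.
\end{proof}

\subsection{Approximation by automorphisms}
The next lemma is a variant of the Anders\'en-Lempert theorem
\cite{AL,FR}; compare also \cite{Va}. Let a finite group $\Gamma$ act
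diagonally on the variables $(y,\lambda,u)\in\CC^{n-1}\times\CC\times\CC$,
fixing $u$. Call an injective holomorphic map {\it special} if it is
$\Gamma$-equivariant and has the form $(y,\lambda a,u+\lambda b)$, with
$a,b$ holomorphic and $a$ nowhere zero. Put
$\delta_s(y,\lambda,u)=(y,s\lambda,su)$.

\begin{lemma}\label{AL}
Let $U\subset\CC^{n-1}$ be a polydisc about $0$. Let $Q$ be a
$\Gamma$-invariant polynomially convex compact set which projects onto
$\overline U$, with $\delta_sQ\subset Q$ for $0\le s\le1$. If $f$ is
special near $Q$ and $f(Q)$ is polynomially convex, then $f$ is a limit of
special automorphisms of $U\times\CC^2$, locally uniformly in the interior
of $Q$.
\end{lemma}

\begin{proof}
The special maps $f_s=\delta_s^{-1}f\delta_s$ extend smoothly to $s=0$.
The map $f_0$ is a fiberwise linear special automorphism over a
neighborhood of $\overline U$, so $f_0(Q)$ is polynomially convex. So is
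$f_s(Q)$ for $s>0$, because $\delta_sQ$ is polynomially convex and
$f^{-1}$ is a uniform limit of polynomial maps on $f(Q)$.

The field $(\partial_sf_s)\circ f_s^{-1}$ is $\Gamma$-invariant,
holomorphic near $f_s(Q)$, and of the form
$\lambda(a\partial_\lambda+b\partial_u)$. By the Oka-Weil theorem and
averaging, it is approximable near $f_s(Q)$ by linear combinations of
$$
\mu u^l\lambda\partial_\lambda\quad(k\ge0),\qquad
\mu u^l\partial_u\quad(k\ge1),
$$
where $\mu=y^\alpha\lambda^k$ is $\Gamma$-invariant. The fields of the
first kind with $k=0$ are complete and have special flows. The same holds
for $\mu\partial_u$ and $\mu u\partial_u$ with $k\ge1$. For $k,l\ge1$,
\begin{align*}
[u^l\lambda\partial_\lambda,\ \mu\partial_u]
 &=k\mu u^l\partial_u-l\mu u^{l-1}\lambda\partial_\lambda,\\
[u^{l-1}\lambda\partial_\lambda,\ \mu u\partial_u]
 &=k\mu u^l\partial_u-(l-1)\mu u^{l-1}\lambda\partial_\lambda .
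\end{align*}
So all the listed fields belong to the Lie algebra generated by complete
fields with special flows. Subdivide $[0,1]$ and apply the product
formulas for the flows of sums and brackets \cite[Sections 4.8, 4.9]{F2}.
They approximate $f\circ f_0^{-1}$ on $f_0(Q)$ by compositions of such
flows.
\end{proof}

\section{Construction of embeddings and bounded realizations}

\begin{definition}
Let $D\subset R$ be a $G$-invariant open neighborhood of $o$. A map
$F\colon D\times\Delta_r\to\CC^{n+1}$ is {\it admissible} if it is
injective and
$$
F(x,u)=\big(A(x,u)\zeta(x),\,B(x,u)\big),
$$
where $A,B$ are $G$-invariant holomorphic functions, $A$ is nowhere zero,
and $B(o,u)=u$.
\end{definition}

Such a map is equivariant. It lifts to an embedding of
$\wt D\times\Delta_r$ into the product of the blow-up of $\CC^n$ with
$\CC$, and the lift commutes with the projections to $\PP$. Injectivity
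can therefore be checked one fiber at a time, which is what allows us to
glue. The core of the paper is

\begin{theorem}\label{embed}
For every $t\in\RR$ there is an admissible map on a neighborhood of
$\{\psi\le t\}\times\{0\}$.
\end{theorem}

If $n=1$, take $(g(x),u)$, where $g$ is a uniformizing coordinate of $R$
vanishing at $o$. Assume now that $n\ge2$. We need two more lemmas.

\begin{lemma}\label{convex}
Suppose that an admissible map exists on $D\times\Delta_r$, with $D$
Stein. Let $K\ni o$ be a $G$-invariant $\cO(D)$-convex compact set. Then,
for some $r'>0$, there is an admissible map near
$K\times\overline\Delta_{r'}$ which takes this set onto a polynomially
convex set.
\end{lemma}

\begin{proof}
Let $F$ be the given map and $W$ its image. Then $F$ induces a
biholomorphism of $(D/G)\times\Delta_r$ onto the open set $\varpi(W)$. In
particular the Stein space $D/G$ is a manifold. Apply Proposition
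\ref{hull} to it and pull back by the polynomial map $\varpi$. We obtain a
$G$-invariant $h$, holomorphic near $K$, such that the hull of
$$
Z=\{F(x,u)\colon x\in K,\ |u-h(x)|\le r'\}
$$
lies in $W$ for $r'=0$. By semicontinuity the same holds for small $r'>0$.

The set $Z$ is $\cO(W)$-convex, since $K$ is $\cO(D)$-convex and $h$ is a
uniform limit on $K$ of functions in $\cO(D)$. Every function in $\cO(W)$
is a uniform limit of polynomials on $\widehat Z$. Hence $\widehat Z=Z$,
and $F(x,u+h(x))-(0,h(o))$ is the required map.
\end{proof}

\begin{lemma}\label{cousin}
Let $D\Subset R$ be a $G$-invariant, smoothly bounded, strongly
pseudoconvex domain containing $o$. Let $\PP=\cA\cup\cB$ with $\cA,\cB$
open and $G$-invariant. There are bounded linear operators $S_\cA,S_\cB$
from $H^\infty(\wt D|_{\cA\cap\cB})$ to $H^\infty(\wt D|_\cA)$ and
$H^\infty(\wt D|_\cB)$, respectively, such that $S_\cA e-S_\cB e=e$. They
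preserve $G$-invariance and vanishing on $E$.
\end{lemma}

\begin{proof}
Take $\chi\in C^\infty(\PP)$ equal to $0$ near $\PP\setminus\cB$ and to
$1$ near $\PP\setminus\cA$. Write $e=e_0\circ p+e_1$ with $e_0=e|_E$.
Since $H^{0,1}(\PP)=0$, the Green operator gives a solution of
$\bar\partial v_0=e_0\bar\partial\chi$ on $\PP$, linear in $e$, with
$\|v_0\|_\infty\le C\|e\|_\infty$.

Near $o$ the Schwarz lemma on the fibers gives
$|e_1|\le C\|e\|_\infty|\zeta|$, while
$|\bar\partial(\chi\circ p)|\le C/|\zeta|$. Thus
$e_1\bar\partial(\chi\circ p)$ is a bounded form on $D$. It is
$\bar\partial$-closed off $o$, hence on $D$ in the sense of distributions.
On a strongly pseudoconvex domain in a Stein manifold, $\bar\partial$ has
a linear solution operator on $(0,1)$-forms which is bounded in the sup
norm \cite{Ke}. It yields a solution $v_1$, continuous in $D$ by interior
regularity. Subtracting a constant, we arrange that $v_1(o)=0$. Put
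$$
S_\cA e=(\chi\circ p)e-v_0\circ p-v_1,\qquad
S_\cB e=(\chi\circ p-1)e-v_0\circ p-v_1 .
$$
These functions are bounded, continuous, and holomorphic off $E$, hence
holomorphic. They vanish on $E$ if $e_0=0$. Finally, average the operators
over $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
For a smooth $G$-invariant function $\varphi\colon\PP\to\RR$, put
$$
D(\varphi)=\{o\}\cup\{\psi<\varphi\circ p\},\qquad
K(\varphi)=\overline{D(\varphi)} .
$$
Call $\varphi$ {\it good} if an admissible map exists near
$K(\varphi)\times\{0\}$. The map $(\zeta(x),u)$ shows that very negative
constants are good. So the supremum of the good constants is $+\infty$
once we prove the following.
\smallskip

{\bf Claim.} {\it For each $t\in\RR$ there is $\delta>0$ such that
$t+\delta$ is good if $t-\delta$ is good.}
\smallskip

{\it Step 1: charts.}
Let $y_0\in\PP$, with stabilizer $\Gamma\subset G$. Choose an affine chart
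$\{\xi_i\ne0\}$ containing $y_0$, and translate its standard coordinates
$y$ so that $y_0=0$. Then $(y,\lambda)$, with $\lambda=\xi_i$, are
coordinates on the blow-up of $\CC^n$. The group $\Gamma$ acts diagonally
on them. Let $\kappa$ be its character on $\lambda$.

A Riemann map of $C_{y_0}\cap\{\psi<t\}$ sending $o$ to $0$ extends to a
diffeomorphism of the closures, and $\Gamma$ multiplies it by $\kappa$.
Approximate it in $C^1$ by a holomorphic function on $C_{y_0}$ vanishing
at $o$, extend this function to $R$, and average. We get $g\in\cO(R)$ with
$g(o)=0$ and $g\circ\gamma=\kappa(\gamma)g$ for $\gamma\in\Gamma$. It
embeds the closed disc, with boundary transversal to the radial direction.
Hence there are a polydisc $U$ about $y_0$ and $\delta_0>0$ such that:
\begin{itemize}
\item[(a)] $\gamma\overline U\cap\overline U=\emptyset$ for
$\gamma\in G\setminus\Gamma$;
\item[(b)] $(p,g)$ embeds a neighborhood of
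$\wt K(t+\delta_0)|_{\overline U}$ into $\CC^{n-1}\times\CC$;
\item[(c)] in these coordinates, the radial derivative of $\psi$ in the
last variable is positive on $\{|\psi-t|\le\delta_0\}|_{\overline U}$.
\end{itemize}
By (c), the set $g(C_y\cap\{\psi\le t'\})$ is strictly starlike about $0$
whenever $y\in\overline U$ and $|t'-t|\le\delta_0$.

Choose finitely many such charts $U_1,\dots,U_l$ with a common $\delta_0$,
and concentric polydiscs $U_j'\Subset U_j''\Subset U_j$, such that the
sets $GU_j'$ cover $\PP$. Let $\{\chi_j\}$ be a $G$-invariant smooth
partition of unity subordinate to this cover, and put
$$
\varphi_j=t-\delta+2\delta(\chi_1+\dots+\chi_j),\qquad 0\le j\le l .
$$
Fix $\delta\in(0,\delta_0/2)$ so small that every $\psi-\varphi_j\circ p$
is strictly plurisubharmonic on $\{|\psi-t|\le\delta_0\}$. This choice
involves no admissible map. For $0\le\eta<\eta'\le\delta_0/2$, the domain
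$D(\varphi_j+\eta')$ is smoothly bounded and strongly pseudoconvex, and
$K(\varphi_j+\eta)$ is holomorphically convex in it.

It suffices to show that $\varphi_j$ is good if $\varphi_{j-1}$ is. We
drop the index $j$ from the chart and put
$$
\cA=\PP\setminus G\overline{U'},\qquad \cB=GU''.
$$
Then $\cA\cup\cB=\PP$, and $\varphi_j=\varphi_{j-1}$ on $\cA$.
\smallskip

{\it Step 2: an embedding of the larger fibers over $\cB$.}
By Lemma \ref{convex} there are $\eta\in(0,\delta_0/8)$, $r>0$, and an
admissible $F$ near $K(\varphi_{j-1}+4\eta)\times\overline\Delta_{4r}$
which maps this set onto a polynomially convex set $Z$. Let
$$
Q_1=(p,g)\big(\wt K(\varphi_{j-1}+4\eta)|_{\overline U}\big),\qquad
Q=Q_1\times\overline\Delta_{4r}.
$$
Use the coordinates $(p,g,u)$ in the source and $(y,\lambda,u)$ in the
target. Then the lift of $F$ is a special map $f$ near $Q$, and
$\delta_sQ\subset Q$ for $0\le s\le1$. The set $f(Q)$ is the part over
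$\overline U$ of the preimage of $Z$ under the polynomial blow-down map,
so it is polynomially convex.

We check that $Q_1$, and hence $Q$, is polynomially convex. Let
$\mu(y,\cdot)$ be the Minkowski function of the fiber of $Q_1$ over $y$.
It is continuous on $\overline U\times\CC\supset\widehat{Q_1}$. Suppose
that its maximum $\mu_0$ on $\widehat{Q_1}$ exceeds $1$. Let
$\varrho(y,\lambda)$ be the expression of $\psi-\varphi_{j-1}\circ p-4\eta$
in the coordinates $(p,g)$. Near a point where the maximum is attained,
$\varrho(y,\lambda/\mu_0)$ is strictly plurisubharmonic and nonpositive on
$\widehat{Q_1}$, and it vanishes at that point. This contradicts Rossi's
principle.

Lemma \ref{AL} now gives a special automorphism $\Psi$ approximating $f$.
Put $F_1=\Psi\circ(p,g,u)$, and extend it over $GU$ by equivariance, using
(a). Then $F_1$ is an embedding of all of $\wt D(t+\delta_0)|_\cB\times\CC$
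which commutes with the projections to $\PP$. It is as close as we wish to
the lift of $F$ on
$$
X'=\wt D(\varphi_{j-1}+3\eta)|_\cB\times\Delta_{3r}.
$$

{\it Step 3: gluing.}
We split the transition map by composition, following the idea of
Forstneri\v c \cite{F1}. For small $v\in\CC^2$ let
$$
\Theta_v(x,u)=(\exp(v_1V)x,\ u+v_2).
$$
This is a local action of $\CC^2$ on $\wt R\times\CC$ which preserves $p$
and commutes with $G$. If $a$ is a small $\CC^2$-valued function, we write
$\Theta_a$ for the map $(x,u)\mapsto\Theta_{a(x,u)}(x,u)$.

On $X'$ the map $F^{-1}\circ F_1$ is close to the identity, preserves $p$,
and fixes the points over $E$. Therefore
$$
F_1=F\circ\Theta_c\quad\text{on }X'
$$
for a unique small holomorphic map $c=(c_1,c_2)$. Away from $E$ this is
the implicit function theorem, since $V\ne0$. Near $E$, in a fiber
coordinate $\lambda$, the flow of $V$ has the form
$\lambda\mapsto\lambda e^{k(y,\lambda,v_1)}$ with $k=0$ at $v_1=0$ and
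$\partial k/\partial v_1\ne0$. By the Schwarz lemma, $F^{-1}\circ F_1$
multiplies $\lambda$ by a function close to $1$, so the implicit function
theorem applies again. The map $c$ is $G$-invariant, $c_2=0$ over $E$, and
$\|c\|_\infty$ is as small as we wish.

Let $X=\wt D(\varphi_j+2\eta)\times\Delta_{2r}$. Let $\mathcal E$ be the
Banach space of bounded $G$-invariant holomorphic maps
$e\colon X|_{\cA\cap\cB}\to\CC^2$ whose second component vanishes over
$E$. Apply Lemma \ref{cousin} to each component, for each fixed $u$. The
results are holomorphic in $u$, because the operators are linear and
bounded.

Since $\varphi_j=\varphi_{j-1}$ on $\cA$, there is $r_0>0$, independent of
$\Psi$, such that $\Theta_v(X|_{\cA\cap\cB})\subset X'$ for $|v|<2r_0$.
The Cauchy estimates in $v$ give
$$
|c\circ\Theta_v-c\circ\Theta_{v'}|\le C\|c\|_\infty|v-v'|
\quad\text{on }X|_{\cA\cap\cB},\qquad |v|,|v'|\le r_0,
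$$
with $C$ independent of $\Psi$. So if $\|c\|_\infty$ is small, the map
$e\mapsto c\circ\Theta_{S_\cB e}$ is a contraction of the ball
$\{\|e\|_\infty\le\|c\|_\infty\}$ of $\mathcal E$. Let $e$ be its fixed
point, and put $a=S_\cA e$, $b=S_\cB e$. Over $\cA\cap\cB$ we have
$a=b+c\circ\Theta_b$, and hence $\Theta_a=\Theta_c\circ\Theta_b$. Thus
$$
F'=\begin{cases}F\circ\Theta_a&\text{on }X|_\cA,\\
F_1\circ\Theta_b&\text{on }X|_\cB\end{cases}
$$
is a well-defined equivariant holomorphic map which commutes with the
projections to $\PP$.

On each fiber of $X$ where they are defined, $\Theta_a$ and $\Theta_b$
differ from the identity by $O(\|c\|_\infty)$, uniformly over $\PP$. If
$\|c\|_\infty$ is small, the Cauchy estimates along the fibers show that
they are injective on the fibers of
$\wt D(\varphi_j+\eta)\times\Delta_r$. As $F$ and $F_1$ are injective, so
is $F'$ on this set. No estimate for $F_1$ on the larger fibers is needed
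here.

Finally, $\Theta_a$ and $\Theta_b$ fix the points over $E$ and preserve
their complement. So $F'$ has the form $(A\zeta,B)$, with $A$ nowhere zero
and $B=u$ over $E$. The functions $A$ and $B$ descend to
$D(\varphi_j+\eta)\times\Delta_r$ and define an admissible map there.
Hence $\varphi_j$ is good, and the Claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use the notation of \S\ref{reduce}. By \eqref{min}, the sectors which
meet $\Omega_0$ belong to the compact set $K=\{\psi\le\log(2/c)\}$. So
there is a compact subset of $\Omega$ which meets all of them. Each
$x\in\Omega_0$ is $T_sx'$ for some $x'$ in that subset and some $s$ with
$\im s\in I_{x'}$. It follows that
\begin{equation}\label{growth}
\re\tau=\log N+O(1)\quad\text{on }\Omega_0 .
\end{equation}
Since $N$ is bounded away from $0$ on $\Omega_0$, we may add a constant to
$\tau$ so that $\re\tau>1$ there. By Theorem \ref{embed} there is an
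admissible $F$ near some $K\times\overline\Delta_r$. The map
$$
\Phi(x)=F\Big([x],\ \frac r{\tau(x)}\Big)
$$
is holomorphic, bounded and $G$-equivariant on $\Omega_0$. It is injective
by Proposition \ref{sectors}(1). It therefore descends to a bounded
realization of $\Omega_P$.

The function $\tau$ descends as well. If $P$ is plurisubharmonic, then by
\eqref{growth} the function $\max\{\re w+P,\,-\re(1/\tau)\}$ is a negative
continuous plurisubharmonic exhaustion of $\Omega_P$. A bounded
hyperconvex domain is Bergman complete \cite{BP,He}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii)$\Rightarrow$(iii)$\Rightarrow$(iv). If $z\ne0$ and
$P(\lambda\cdot z)=\re h(\lambda)$ with $h$ entire, then
$\lambda\mapsto(\lambda\cdot z,-h(\lambda)-1)$ is a nonconstant entire
curve in $\Omega_P$. So (iv)$\Rightarrow$(i).

Assume (i). The pull-back $P_1$ of $P$ by $\varpi$ is a homogeneous
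plurisubharmonic polynomial which is harmonic on no complex line through
$0$. For such a polynomial, Noell's bumping theorem \cite{No} gives a
function $b$, homogeneous of the same degree, smooth and positive off $0$,
such that $P_1-b$ is plurisubharmonic. Average $b$ over $G$. Then $P_1-b$
descends to a continuous weighted homogeneous plurisubharmonic function
$H$ with $P\ge H+c\,\sigma$ for some $c>0$. Theorem \ref{general} gives
(ii) and the last assertion.
\end{proof}

\section{Carath\'eodory completeness and the role of the dimension}

\begin{proof}[Proof of Theorem \ref{cara} for $n\le2$]
First, $\partial\Omega_P$ is of finite type. Suppose that it contained a
nonconstant curve $(z(t),w(t))$ through $0$. Then $z\not\equiv0$ and
$P(z(t))$ is harmonic. Let $\nu=\min_j(\operatorname{ord}z_j)/q_j$. As
$s\downarrow0$, the curves $s^{-\nu}\cdot z(st)$ converge to
$(c_jt^{\nu q_j})_j$ for some $c\ne0$. So $P(\lambda\cdot c)$ would be
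harmonic, a contradiction. The boundary is real analytic, so $0$ is of
finite type, and finite type is an open condition \cite{DA}. The dilations
give finite type everywhere.

Let $a\in\partial\Omega_P$. There is a continuous local peak function $g$
at $a$ which extends holomorphically through all nearby boundary points
other than $a$. This is due to \cite{BF} in $\CC^2$ and to
\cite[Theorem 2.1]{Ed} in $\CC^3$. We globalize it by the argument of
\cite{AGK1}.

The proof of Theorem \ref{general}, applied to $P-1$, gives
$\tau\in\cO(\Omega_{P-1})$ with $\re\tau>1$ and
$\re\tau\ge c\log|x|-C$. Let $\chi\ge0$ be a cut-off function with small
support, equal to $1$ near $a$. For small $\epsilon>0$ and any $L>0$, the
form $e^{L\tau}\bar\partial\chi/(1-g)$ is smooth, closed and bounded on
$\Omega_{P-\epsilon}$, with bounded support. By \cite[Theorem 4.4.2]{Ho}
it equals $\bar\partial v$ there, with $v/(1+|x|^2)\in L^2$.

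For some $d$, the ball of radius $c(1+|x|)^{-d}$ about any $x\in\Omega_P$
lies in $\Omega_{P-\epsilon}$. By the mean value inequality, $v$ has
polynomial growth on $\Omega_P$, with an exponent independent of $L$. For
large $L$ the function $e^{-L\tau}v$ is thus bounded on $\Omega_P$. Then
$\chi/(1-g)-e^{-L\tau}v$ maps $\Omega_P$ holomorphically into a
half-plane, and tends to $\infty$ at $a$. The function $\tau$ does the
same at infinity. Hence the Carath\'eodory balls are relatively compact in
$\Omega_P$, and the metric is complete.
\end{proof}

For $n\ge4$ we use the example of \cite{Ed}; see Theorem 1.2 there and its
description in Section 1 of that paper. After an affine normalization, it
is a smoothly bounded domain
$$
D=\{(y,v)\in\CC^3\times\CC\colon |v|^2+S(y)<1\}\Subset\CC^4,
$$
where $S$ is a plurisubharmonic polynomial with $S(0)=0$. It is strongly
pseudoconvex off the circle $\{y=0,\ |v|=1\}$, and the inner normal ending
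at $(0,1)$ has finite Carath\'eodory length.

\begin{proof}[Proof of Theorem \ref{cara} for $n\ge4$]
Let $K=\overline{\{S<1\}}$. By the Hopf lemma $dS\ne0$ on $\partial K$.
So $K$ is open and closed in $\{S\le1\}\supset\widehat K$, and therefore
it is polynomially convex. By strong pseudoconvexity, the form
$i\partial\bar\partial S+i\partial S\wedge\bar\partial S$ is positive on
$\overline W\setminus\{0\}$ for some bounded neighborhood $W$ of $K$.

Put $\theta(s)=1+\epsilon s+\epsilon^2s^2$. For small $\epsilon>0$, the
first two derivatives of $\log\theta$ are positive on an interval
containing $S(\overline W)$. By the {\L}ojasiewicz inequality, the Levi
form of $\log\theta(S)$ is bounded below on $\overline W$ by a positive
multiple of a power of $|y|$. Hence, for a large integer $M$ and small
$\eta>0$, the polynomial $A_0=\theta(S)-\eta|y|^{2M}$ is positive and has
a plurisubharmonic logarithm near $\overline W$.

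Choose holomorphic polynomials $f_j$, an integer $d\ge\max\deg f_j$ and
$c>0$ such that $J=\sum|f_j|^2+c(1+|y|^2)^d$ satisfies $J\le1$ on $K$ and
$J\ge2$ off $W$. The Levi form of $\log J$ dominates a positive multiple
of the Fubini-Study form. Put
$$
B=\eta|y|^{2M}J^l,\qquad A=A_0+B .
$$
Near $\overline W$ the function $\log A$ is plurisubharmonic, since
$\log A_0$ and $\log B$ are. On $\PP^3\setminus W$ we have $A_0/B\to0$ in
$C^2$ as $l\to\infty$. So for large $l$ the polynomial $A$ is positive,
and $\log A$ is plurisubharmonic on all of $\CC^3$. With $k=M+dl$, it
follows that
$$
P(y,t)=|t|^{2k}A(y/t)
$$
is a homogeneous plurisubharmonic polynomial on $\CC^4$, positive off $0$.

We have $A(0)=1$, and $A\le\theta(S)$ on $K$. On $D$ we also have
$1-|v|^2=-2\re(v-1)-|v-1|^2$ and $(1-|v|^2)^2\le C|v-1|^2$. If $\epsilon$
was chosen below $1/C$, then
$$
A(y)<\theta(1-|v|^2)\le1-2\epsilon\re(v-1)\qquad\text{on }D .
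$$
So $(y,v)\mapsto(y,1,-1+2\epsilon(v-1))$ maps $D$ into $\Omega_P$, and
sends $(0,1)$ to a boundary point. The image of the inner normal has
finite Carath\'eodory length and ends on $\partial\Omega_P$. This proves
incompleteness for $n=4$. For $n>4$, add $\sum_{j>4}|z_j|^{2k}$ to $P$.
\end{proof}

\begin{remark}
For $n=1$ no homogeneity is needed in Theorem \ref{main}: {\it every}
subharmonic nonharmonic polynomial $P$ gives a domain with a bounded
realization. Indeed, remove the harmonic terms by a change of $w$, bump
the part of top degree, and apply Theorem \ref{general}.

For $n=2$ the implication (iii)$\Rightarrow$(ii) fails without
homogeneity. Let $P=|f|^2$, where
$$
f(z)=(a,t,b)=\big(z_1,\ z_1z_2,\ z_2(z_1z_2-1)^2\big).
$$
The map $f$ identifies $\CC^2$ with the complement of the line
$\{a=0,\ t=1\}$ in the normal surface $Y=\{ab=t(t-1)^2\}$. So $\Omega_P$
is the complement of a divisor in
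$$
Y'=(Y\times\CC)\cap\{\re w+|a|^2+|t|^2+|b|^2<0\}.
$$
It thus immerses into a ball, and its Carath\'eodory metric is positive.

Suppose that $\Phi$ were a bounded realization. It extends holomorphically
to $Y'$. The form $dz_1\wedge dz_2=da\wedge dt/a$ extends without zeros to
the regular part of $Y$, so the Jacobian of $\Phi$ extends to the regular
part of $Y'$. It has no zeros there, because it has a logarithm on the
contractible domain $\Omega_P$. Near $(0,1,0)$ the surface $Y$ is
isomorphic to $\CC^2/\pm1$. So $\Phi$ lifts locally to a map on an open
subset of $\CC^2\times\CC$ which is even in the first two variables. The
Jacobian of the lift vanishes exactly along $\{0\}\times\CC$. This set has
codimension two, which is impossible.
\end{remark}

\end{document}
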